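\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{genusthm}{Genus Theorem}
\newtheorem*{stratathm}{Strata Theorem}
\newtheorem*{commthm}{Commutator Theorem}
\numberwithin{equation}{section}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[The genus and stratum of a random square-tiled surface]{The genus and stratum of a random square-tiled surface,\\ uniformly in the number of squares}
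\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the probability that a random square-tiled surface with $n$ squares is connected of genus $g$, and the probability that it lies in a given stratum of genus $g$, for all admissible $n$ and $g$. The relative error is $O(1/g)$ uniformly in $n$, and this order is optimal. Both results follow from a two-term estimate for commutators: an even permutation in $S_n$ which moves $m$ points is the commutator of $(2-2\varphi(m/n)/m+O(m^{-2}))\,n!$ transitive pairs, where $\varphi$ is an explicit function with values in $[1,\zeta(2)]$. Shrestha's local central limit theorem for the genus and the large genus asymptotics of Masur--Veech volumes are the two extreme cases.
\end{abstract}
\maketitle

A \emph{square-tiled surface} (STS) is a cover of the square torus which is branched over at most one point. Two permutations $\sigma,\tau\in S_n$ define an STS $S(\sigma,\tau)$ with $n$ squares: glue square $\sigma(i)$ to the right of square $i$, and square $\tau(i)$ on top of it. A connected STS of genus $g\ge2$ lies in a \emph{stratum} $\calH(\alpha)$, where $\alpha=(\alpha_1,\dots,\alpha_s)$ lists the orders of its cone points and $\sum\alpha_i=2g-2$.

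The asymptotic enumeration of these surfaces has been carried out in two opposite regimes. In the first, $(\sigma,\tau)$ is uniform in $S_n\times S_n$, and the genus is then close to its maximum, which is about $n/2$. In the second, the stratum is fixed and $n\to\infty$, which gives its Masur--Veech volume, and only afterwards does $g$ grow. We prove a single formula that holds in both regimes and everywhere between them. Unless a subscript indicates otherwise, all implied constants are absolute.

\subsection*{Genus of random STSs}
Let $(\sigma,\tau)$ be uniform in $S_n\times S_n$ and put $G_n=1-\chi(S(\sigma,\tau))/2$. This is the genus when the surface is connected. Let $\stir{n}{\ell}$ denote the number of permutations in $S_n$ with $\ell$ cycles.

\begin{genusthm}
Let $2\le g\le (n+1)/2$ and $\ell=n-2g+2$. Then
\[
\Pr[S(\sigma,\tau)\text{ is connected of genus }g]=\frac{2}{n!}\stir{n}{\ell}\,(1-\varepsilon_{n,g}),
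\]
where
\[
\frac1{4g-4}-O(g^{-2})\le \varepsilon_{n,g}\le\frac{\zeta(2)}{2g-1}+O(g^{-2}).
\]
Moreover, if $\ell\le n/2$, then $\Pr[G_n=g]=\frac2{n!}\stir n\ell\,(1+O(\ell/n))$.
\end{genusthm}

Lechner \cite{Lech} first found the limit law of the genus. The closest earlier result is the Genus Theorem of Shrestha \cite{Shr}, a local central limit theorem in the window $\ell=\log n+O(\sqrt{\log n})$. It is derived from the fact that the commutator $[\sigma,\tau]$ is within $O(1/n)$ of the uniform law on $A_n$ in total variation. That fact gives no relative estimate for events of probability below $1/n$. The theorem above covers every possible genus $g\ge2$, and its lower bound on $\varepsilon_{n,g}$ shows that the error term has the right order throughout. In Shrestha's window it reduces the problem to the classical one for $\stir n\ell$, with relative error $O(\log n/n)$. For related models, see Dubach \cite{Dub} and Fitzhugh, Schondorf, Shrestha, Vander Ploeg Fallon and Zeng \cite{FSSVZ}.

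\subsection*{Distribution among strata}
Shrestha \cite[Section 2.4]{Shr} asks for an approximation to the probability of each individual stratum. The most likely stratum was identified in \cite{FSSVZ}. To answer the question, write $(x)_k=x(x-1)\cdots(x-k+1)$, let $\sigma_1(u)$ be the sum of the divisors of $u$, and define for $0<t\le1$
\[
\varphi(t)=t^2\sum_{u\ge1}\sigma_1(u)(1-t)^{u-1}=\sum_{h\ge1}\frac{(1-t)^{h-1}}{\bigl(1+(1-t)+\dots+(1-t)^{h-1}\bigr)^2}.
\]
The first term of the last sum is $1$, and its $h$-th term is at most $h^{-2}$ by the inequality of arithmetic and geometric means. Hence $1\le\varphi\le\zeta(2)$, with $\varphi(1)=1$ and $\varphi(0^+)=\zeta(2)$.

Let $\mathcal N_n(\alpha)=n!\Pr[S(\sigma,\tau)\in\calH(\alpha)]$. This is the number of connected STSs with $n$ squares in $\calH(\alpha)$, each weighted by the inverse of the order of its automorphism group. It vanishes if $n<2g-2+s$. Let $r_k$ be the number of entries of $\alpha$ equal to $k$.

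\begin{stratathm}
For every stratum $\calH(\alpha_1,\dots,\alpha_s)$ of genus $g\ge2$ and every $n\ge m:=2g-2+s$,
\[
\mathcal N_n(\alpha)=\frac{2\,(n)_m}{\prod_i(\alpha_i+1)\prod_k r_k!}\left(1-\frac{\varphi(m/n)}{m}+O(g^{-2})\right).
\]
\end{stratathm}

Summing over $n$ gives
\begin{equation}\label{eq:vol}
\vol\calH_1(\alpha)\prod_i(\alpha_i+1)=4-\frac{4\zeta(2)}{2g-2+s}+O(g^{-2}).
\end{equation}
The leading term of \eqref{eq:vol} was conjectured by Eskin and Zorich \cite{EZ} and proved by Aggarwal \cite{Agg}. Chen, M\"oller, Sauvaget and Zagier \cite{CMSZ} gave another proof and found the second term, and Sauvaget \cite{Sau} obtained an expansion to all orders. These results average over $n$ and let $n\to\infty$ before $g$, so they do not apply to a given $n$. We do not use them, and our argument gives a new proof of \eqref{eq:vol}. We do not separate the connected components of a stratum. For covers of the sphere, asymptotics in both degree and genus were recently obtained by Louf and Teyssier \cite{LT} when the genus is very high.

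Generic translation surfaces of fixed genus lie in the principal stratum $\calH(1,\dots,1)$, while a random STS almost never does \cite{Shr}. Corollary \ref{cor:principal} shows that the change takes place when $n$ is of order $g^2$.

\subsection*{Commutators of transitive pairs}
Both theorems come from a statement about the symmetric group. Let $T_n(\pi)$ be the number of pairs $(\sigma,\tau)\in S_n\times S_n$ which generate a transitive group and satisfy $[\sigma,\tau]=\pi$.

\begin{commthm}
If $\pi\in A_n$ moves exactly $m>0$ points, then
\[
\frac{T_n(\pi)}{n!}=2-\frac{2\varphi(m/n)}{m}+O(m^{-2}).
\]
\end{commthm}

When $m$ is comparable to $n$, the estimate is within reach of known character bounds. The difficulty is the range $m=o(n)$. There almost all pairs with commutator $\pi$ are intransitive, and Frobenius's character sum does not see the transitive ones.

As in Eskin and Okounkov \cite{EO}, we regard the count of connected covers as a cumulant of characters of a random partition. We expand the characters by the formula of Stanley, F\'eray and \'Sniady \cite{FS}. The resulting cumulants are power series with nonnegative coefficients, indexed by bipartite graphs, so they can be bounded coefficient by coefficient after deleting edges. The only terms that survive come from one long row or one long column, and these account for the constant $2$.

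The paper is organized as follows. Section \ref{sec:background} sets up the expansion. Section \ref{sec:bounds} bounds its terms, and Section \ref{sec:comm} proves the Commutator Theorem. The results on surfaces are deduced in Section \ref{sec:topology}.

\section{Background}\label{sec:background}

\subsection{Randomizing model}\label{sec:model}
We use the following standard facts; see \cite[Section 1]{Shr}. The surface $S(\sigma,\tau)$ is connected exactly when $\langle\sigma,\tau\rangle$ is transitive. Its vertices correspond to the cycles of $[\sigma,\tau]$, and a cycle of length $k\ge2$ gives a cone point of order $k-1$. Writing $c(\rho)$ for the number of cycles of a permutation $\rho$, we therefore have $G_n=1+(n-c([\sigma,\tau]))/2$.

\subsection{Tools from representation theory}
Let $\rho$ be a permutation of a set with $b$ elements, and let $\lambda\vdash u$ be a partition with transpose $\lambda'$. The \textbf{normalized character} is
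\[
\Ch_\rho(\lambda)=(u)_b\,\frac{\chi^\lambda(\rho)}{\chi^\lambda(1)}\quad\text{if }u\ge b,\qquad \Ch_\rho(\lambda)=0\quad\text{if }u<b,
\]
where $\rho$ is extended by fixed points.

A \textbf{graph} will mean a finite bipartite multigraph with black and white vertices, none of them isolated. Let $N_G(\lambda)$ count the ways to assign a row of $\lambda$ to each black vertex of $G$ and a column to each white vertex so that, for every edge, the row and the column meet in a box of $\lambda$. Two permutations $\omega,\beta$ of the same set define a graph $G(\omega,\beta)$. Its white vertices are the cycles of $\omega$, its black vertices are the cycles of $\beta$, and each point of the set is an edge joining the two cycles that contain it.

\begin{theorem}[F\'eray--\'Sniady {\cite[Theorem 2]{FS}}]\label{thm:FS}
$\displaystyle \Ch_\rho(\lambda)=\sum_{\omega\beta=\rho}\sgn(\omega)\,N_{G(\omega,\beta)}(\lambda)$.
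\end{theorem}

This is stated in \cite{FS} for $|\lambda|\ge b$. It is also shown there that the assignments in which two edges $i,i'$ go to the same box cancel, by the involution $(\omega,\beta)\mapsto(\omega(i\,i'),(i\,i')\beta)$. Hence the right side vanishes for $|\lambda|<b$, as required.

\begin{theorem}[Roichman \cite{Roi}]\label{thm:Roi}
There are constants $\kappa_0>0$ and $q_0<1$ such that, if $u>4$, $\lambda\vdash u$ and $\rho\in S_u$ moves $m$ points, then
$|\chi^\lambda(\rho)|/\chi^\lambda(1)\le\max(\lambda_1/u,\lambda_1'/u,q_0)^{\kappa_0m}$.
\end{theorem}

Let $P(q)=\sum_u p(u)q^u$ be the generating function of partitions. Recall that $p(u)\le e^{3\sqrt u}$, and that the coefficients of $1/P$ lie in $\{0,\pm1\}$ by the pentagonal number theorem. Define series $\calB_\rho$ and, recursively, $\calC_\rho$ by
\begin{equation}\label{eq:BC}
\calB_\rho(q)=\frac1{P(q)}\sum_\lambda\Ch_\rho(\lambda)q^{|\lambda|}=\sum_{\calV}\prod_{V\in\calV}\calC_{\rho|V}(q).
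\end{equation}
Here $\calV$ runs over the partitions of the underlying set into $\rho$-invariant subsets. Both series are divisible by $q^b$. The next lemma is the usual passage to connected covers; compare \cite{EO}.

\begin{lemma}\label{lem:frob}
If $\pi$ is a permutation of $m\ge1$ points with no fixed point, then for $n\ge m$
\[
[q^n]\,\calC_\pi=(n)_m\frac{T_n(\pi)}{n!},\qquad 0\le[q^n]\,\calB_\pi\le (n)_m\,p(n).
\]
Both series vanish if $\pi$ is odd.
\end{lemma}
\begin{proof}
By Frobenius's formula, $\sum_{\lambda\vdash n}\Ch_\pi(\lambda)$ is the number of all pairs in $S_n$ with commutator $\pi$, divided by $(n-m)!$. Split such a pair into its orbits. The orbits that meet the support of $\pi$ induce a partition $\calV$. The others carry a commuting pair, and commuting pairs have exponential generating function $P$. By the product rule for exponential generating functions, applied to the $n-m$ additional points, the series $\sum_nT_n(\pi)q^n/(n-m)!$ satisfy the recursion \eqref{eq:BC}. The remaining claims follow, since $P$ has nonnegative coefficients and $|\Ch_\pi(\lambda)|\le(n)_m$.
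\end{proof}

\subsection{Configurations}
A \textbf{configuration} on a graph $G$ is a partition of its black vertices into \textbf{blocks} $B$, each with a \textbf{width} $w_B$ and a \textbf{height} $h_B$, which are positive integers. Its \textbf{area} is $\sum_Bw_Bh_B$ and its \textbf{weight} is
\[
\prod_Bh_B^{|B|-1}\prod_{v\text{ white}}\min\{w_B: B\text{ contains a neighbor of }v\}.
\]
Its \textbf{clusters} are the connected components of the graph obtained by collapsing each block to a point. It is \textbf{connected} if it has one cluster. Let $\calK_G(q)$ be the generating function of connected configurations on $G$, counted with their weights, where $q$ marks the area.

A \textbf{$\rho$-configuration} is a factorization $\rho=\omega\beta$ together with a configuration on $G(\omega,\beta)$. Its \textbf{sign} is $\sgn(\omega)$. The word ``weight'' alone never includes the sign.

\begin{proposition}\label{prop:expansion}
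The series $\calK_G$ is unchanged when the two colors of $G$ are exchanged. The series $\calB_\rho$ is the signed generating function of all $\rho$-configurations, and
\[
\calC_\rho=\sum_{\omega\beta=\rho}\sgn(\omega)\,\calK_{G(\omega,\beta)}.
\]
\end{proposition}
\begin{proof}
For $0<q<1$ give $\lambda$ the probability $q^{|\lambda|}/P(q)$. The numbers $\mu_w$ of rows of length $w$ are then independent geometric variables, as in Fristedt \cite{Fri}. (For their use in such averages see also \cite{vI}.) The $k$-th cumulant of $\mu_w$ is $\sum_{h\ge1}h^{k-1}q^{wh}$. Choosing the rows before the columns gives
\[
N_G(\lambda)=\sum_{(w_v)}\ \prod_{v\text{ black}}\mu_{w_v}\prod_{v'\text{ white}}\min_{v\sim v'}w_v .
\]
By the moment--cumulant formula, the expectation of $N_G$ is the generating function of all configurations on $G$. Theorem \ref{thm:FS} now gives the claim about $\calB_\rho$. The edge sets of the clusters of a $\rho$-configuration are $\rho$-invariant, and weights and signs multiply over clusters. So the signed series of connected configurations satisfy the recursion \eqref{eq:BC}, which gives the formula for $\calC_\rho$.

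In the same way, $\calK_G$ is determined recursively by the expectations of $N_{G'}$, where $G'$ runs over unions of components of $G$. Exchanging the colors amounts to transposing $\lambda$, and this preserves the measure.
\end{proof}

\section{Upper bounds for configurations}\label{sec:bounds}

We will repeatedly use the following inequality, valid for $Y\ge0$ and $N>0$:
\begin{equation}\label{eq:E}
\sum_{d\ge0}\frac{(Y/N)^d}{d!}\sum_{i=0}^d\frac{(2N)^i}{(i!)^2}\le e^{Y/N}\sum_{i\ge0}\frac{(2Y)^i}{(i!)^3}\le\exp\bigl(Y/N+4Y^{1/3}\bigr).
\end{equation}
The first step uses $d!\ge i!\,(d-i)!$. The second bounds a sum of cubes by the cube of the sum.

\subsection{Star forests}
Let $F$ be a graph whose components are stars. A star with at least two edges is a \textbf{row star} if its center is black and a \textbf{column star} if its center is white. If there are none of either kind, $F$ is a \textbf{matching}. Suppose that $F$ has $r$ edges, of which $a$ lie in row stars. For a real parameter $w>0$ put
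\[
\Phi_F(u)=u^{r-a}(wu)^{a/2}.
\]

\begin{lemma}\label{lem:star}
The connected configurations on $F$ with area $u$ and all widths at most $w$ have total weight at most $\Phi_F(u)\sigma_1(u)/u$. If $F$ is not a matching, their total weight is also at most $2\Phi_F(u)$.
\end{lemma}
\begin{proof}
Suppose first that $F$ has no column star. Each component then has one black vertex, so a connected configuration has a single block. Its height $h$ divides $u$, and $h\ge u/w$. The weight is $h^{-1}\prod h(u/h)^i$, where the product is over the stars and $i$ is the number of edges of a star. Since $h(u/h)^i\le(u^2/h)^{i/2}$ for $i\ge2$, the weight is at most
\[
h^{-1}\left(\frac u{hw}\right)^{a/2}\Phi_F(u).
\]
Summing over $h$ gives the first bound. If $a\ge2$, the second follows from $y\sum_{h\ge y}h^{-2}\le2$ with $y=u/w$.

Now suppose that $F$ has a column star, and let $F_0$ be $F$ without its row stars. In a connected configuration every block contains a black vertex of $F_0$. Deleting the row stars therefore leaves a connected configuration on $F_0$ with the same widths and heights. Putting a row star with $i$ edges back into a block $B$ multiplies the weight by $h_Bw_B^i$, and
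\[
\sum_Bh_Bw_B^i\le\Bigl(\sum_Bh_Bw_B^2\Bigr)^{i/2}\le(wu)^{i/2}.
\]
So the total weight is at most $(wu)^{a/2}[q^u]\calK_{F_0}$. Exchanging the colors of $F_0$ gives a forest which has no column star and is not a matching. Proposition \ref{prop:expansion} and the first case, with $w=u$, give $[q^u]\calK_{F_0}\le u^{r-a}\min(2,\sigma_1(u)/u)$.
\end{proof}

\begin{lemma}\label{lem:clusters}
Consider configurations on $F$ with all widths at most $w$.
\begin{enumerate}
\item Those with $k$ clusters and area at most $X$ have total weight at most $\Phi_F(X)(2X)^k/(k!)^2$.
\item Suppose that $d\ge1$, or that $d=0$ and $F$ is not a matching. Those with at most $d+1$ clusters and area exactly $n$ have total weight at most $5\Phi_F(n)\sum_{i=0}^d(2n)^i/(i!)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L(q)=\sum_uq^u\sigma_1(u)/u$. Number the $k$ clusters, fix their areas $u_1,\dots,u_k$, and apply Lemma \ref{lem:star} to each one. A star contributes to $\Phi$ a factor $u^i$ with $i\ge1$ or $(wu)^{i/2}$ with $i\ge2$, and these functions of $u$ are superadditive. Summing over all assignments of stars to clusters thus gives at most $\Phi_F(u_1+\dots+u_k)$. Hence the total weight with $k$ clusters and area $u$ is at most
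\[
\Phi_F(u)\,[q^u]L^k/k!.
\]
We have $\sum_{u\le x}\sigma_1(u)/u=\sum_h\lfloor x/h\rfloor/h\le2x$ for all $x\ge0$. By induction, $\sum_{u\le x}[q^u]L^k\le(2x)^k/k!$. This proves (1).

For (2), the Cauchy--Schwarz inequality gives
\[
[q^u]L^2\le\sum_{v\le u}\frac{\sigma_1(v)^2}{v^2}\le\sum_{h,h'}\frac{u}{hh'\operatorname{lcm}(h,h')}\le\zeta(3/2)^2u\le7u.
\]
So for $k\ge2$ we have $[q^n]L^k\le7n(2n)^{k-2}/(k-2)!$, and the configurations with $k$ clusters contribute at most $4\Phi_F(n)(2n)^{k-1}/((k-1)!)^2$. Those with one cluster contribute at most $2\Phi_F(n)$ if $F$ is not a matching. Otherwise they contribute at most $n\Phi_F(n)$, which is covered by the term $i=1$.
\end{proof}

\subsection{Deleting edges}
Let $\rho$ be a permutation of $b$ points. For each factorization $\rho=\omega\beta$, choose a minimal set of edges of $G(\omega,\beta)$ that covers all the vertices. By minimality it is a star forest $F=F(\omega,\beta)$. Let $d=d(\omega,\beta)$ be the number of edges outside $F$. A configuration on $G(\omega,\beta)$ with $k$ clusters is also a configuration on $F$. There it has the same area, at least the same weight, and between $k$ and $k+d$ clusters.

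\begin{lemma}\label{lem:count}
Let $X\ge0$ and $w,Z>0$ satisfy $Z^2\ge X^2+wX$. For every $d$,
\[
\sum_{\omega\beta=\rho,\ d(\omega,\beta)=d}\Phi_{F(\omega,\beta)}(X)\le\frac{b^{2d}}{d!}Z^{b-d}.
\]
In particular, taking $X=w=1$, there are at most $2^{b/2}b^{2d}/d!$ such factorizations.
\end{lemma}
\begin{proof}
Deleting an edge $i$ means erasing $i$ from its cycles in $\omega$ and $\beta$. The resulting permutations are $(i\ \omega(i))\,\omega$ and $\beta\,(i\ \beta^{-1}(i))$, restricted to the other points. Since $\beta^{-1}(i)=\rho^{-1}\omega(i)$, their product depends only on $\rho$, $i$ and $\omega(i)$.

Delete the $d$ edges outside $F$ in increasing order, and record the current value of $\omega(i)$ at each step. There are at most $\binom bdb^d\le b^{2d}/d!$ possibilities for the set of deleted edges and the recorded values. These data determine the product $\rho'=\omega'\beta'$ of the final pair, and together with $(\omega',\beta')$ they determine $(\omega,\beta)$.

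On each star of $F=G(\omega',\beta')$, one of $\omega',\beta'$ is a cycle and the other is the identity. So the stars are the cycles of $\rho'$, and $(\omega',\beta')$ is specified by declaring each cycle of length $i\ge2$ to be a row star or a column star. The two choices together contribute $(wX)^{i/2}+X^i\le Z^i$. A fixed point contributes $X\le Z$.
\end{proof}

\begin{proposition}\label{prop:cumulative}
Let $X,w,Z$ be as in Lemma \ref{lem:count}. The $\rho$-configurations with $k$ clusters, area at most $X$ and all widths at most $w$ have total weight at most
\[
Z^b\,\frac{(2X)^k}{(k!)^2}\exp\bigl(4b^{2/3}+b^2/Z\bigr).
\]
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:clusters}(1) and \ref{lem:count}, the total weight is at most
\[
\sum_d\frac{b^{2d}}{d!}Z^{b-d}\sum_{i=0}^d\frac{(2X)^{k+i}}{((k+i)!)^2}.
\]
Now use $(k+i)!\ge k!\,i!$ and $X\le Z$, and apply \eqref{eq:E} with $Y=b^2$ and $N=Z$.
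\end{proof}

If $\pi=\omega\beta$ is a permutation of $m$ points with no fixed point, then
\begin{equation}\label{eq:cycles}
c(\omega)+c(\beta)\le m+c(\pi)\le3m/2,
\end{equation}
because the transposition length $m-c(\cdot)$ is subadditive.

\begin{proposition}\label{prop:narrow}
Let $\pi$ be a permutation of $m$ points with no fixed point, and let $0<x\le1$. The connected $\pi$-configurations with area $n$, all widths at most $xn$, and $c(\omega)\ge c(\beta)$ have total weight at most
\[
5n^m\bigl(2^{1/2}x^{1/8}\bigr)^m\exp\bigl(4x^{-1/6}m^{2/3}+x^{-1/2}m^2/n\bigr).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:cycles}, the forest $F$ has at most $3m/4$ black vertices. It has $m-d$ edges, and each edge outside the row stars has a black vertex of its own. Hence $a\ge m/4-d$. In particular $F$ is not a matching if $d=0$. With $w=xn$ we get $\Phi_F(n)\le n^{m-d}x^{m/8-d/2}$. Apply Lemma \ref{lem:clusters}(2), the last statement of Lemma \ref{lem:count}, and \eqref{eq:E} with $Y=x^{-1/2}m^2$ and $N=n$.
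\end{proof}

\section{Proof of the Commutator Theorem}\label{sec:comm}

Throughout this section $\pi$ is an even permutation of $[m]=\{1,\dots,m\}$ with no fixed point, $n\ge m$, and $t=m/n$.

\subsection{Removing the widest block}\label{sec:remove}
Let $U\subseteq[m]$. An \textbf{exit} of $U$ is a point $i\in U$ with $\pi(i)\notin U$. We always write $b=|U|$ and let $j$ be the number of exits, so that $j\le\min(b,m-b)$. A \textbf{completion} is a permutation of $U$ which agrees with $\pi$ at every point that is not an exit. There are $j!$ completions.

Suppose that $\pi=\omega\beta$ and $\beta(U)=U$. Let $\omega_U$ and $\beta_U$ be obtained by erasing the points of $U^c$ from the cycles of $\omega$ and $\beta$. Let $c^\circ(\omega)$ and $c^\circ(\beta)$ count the cycles contained in $U^c$.

\begin{lemma}\label{lem:insert}
The product $\omega_U\beta_U$ is a completion. Conversely, fix permutations $\omega',\beta'$ of $U$ whose product is a completion, and sum over the factorizations $\pi=\omega\beta$ with $\beta(U)=U$ and $(\omega_U,\beta_U)=(\omega',\beta')$. Then, for real $w>0$ and $h\ge1$,
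\begin{align}
\sum\sgn(\omega)\,w^{c^\circ(\omega)}&=\sgn(\omega')\,(-1)^j\,(w-j)_{m-b-j},\label{eq:signed}\\
\sum h^{c^\circ(\beta)}w^{c^\circ(\omega)}&\le h^j\bigl(\sqrt h\,(w+hm)\bigr)^{m-b-j}.\label{eq:unsigned}
\end{align}
\end{lemma}
\begin{proof}
If $i\in U$ is not an exit, then $\omega(\beta(i))=\pi(i)\in U$, which gives the first claim.

A permutation $\omega$ occurs in the sums exactly when $\omega_U=\omega'$ and $\omega(\beta'(i))=\pi(i)$ for all $i\in U$. Each such $\omega$ is built exactly once by the following procedure. Start from the cycles of $\omega'$, and insert $\pi(i)$ directly after $\beta'(i)$ for every exit $i$. Then add the other $m-b-j$ points of $U^c$ in a fixed order. Each becomes a new cycle of length one, or is inserted directly after a point of $U^c$ that is already present. A new cycle contributes $w$, and an insertion changes the sign. The successive points therefore contribute $w-j,\ w-j-1,\dots$, which proves \eqref{eq:signed}.

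If $l$ of these $m-b-j$ points are inserted after another point, then $\omega$ moves at most $j+2l$ points of $U^c$. Every fixed point of $\beta$ is moved by $\omega$, since $\pi$ has no fixed point. Hence $2c^\circ(\beta)\le m-b+j+2l$. The sum in \eqref{eq:unsigned} is thus at most $h^{(m-b+j)/2}(w+hm)^{m-b-j}$.
\end{proof}

Take a $\pi$-configuration of area $n$, and mark a block of maximal width. Let $w$ and $h$ be its width and height, and let $U$ be the set of edges whose black end lies outside it. The other blocks form a configuration on $G(\omega_U,\beta_U)$, which we call the \textbf{remainder}. It has area $n-wh$ and widths at most $w$. As $w$ is maximal,
\begin{equation}\label{eq:weight}
\text{weight}=h^{c^\circ(\beta)-1}\,w^{c^\circ(\omega)}\cdot(\text{weight of the remainder}).
\end{equation}
A cluster of the remainder is attached to the marked block exactly when it contains an edge $\beta(i)$ with $\omega(\beta(i))\notin U$. The edge $i$ then lies in the same cluster and is an exit. So \emph{the original configuration is connected if and only if every cluster of the remainder contains an exit.}

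\subsection{The main term}
Let $0<\eta\le1/100$. A configuration of area $n$ is \textbf{wide} if it has a block of width greater than $(1-\eta)n$. Such a block is unique and has height $1$.

For $U\subseteq[m]$, let $S_U^{\all}(q)=\sum_\rho\calB_\rho(q)$, the sum being over the completions. This is the signed generating function of $\rho$-configurations, for all completions $\rho$ together. Let $S_U^{\conn}(q)$ be the part of it in which every cluster contains an exit. For $\bullet\in\{\conn,\all\}$ define
\begin{equation}\label{eq:M}
M^\bullet=\sum_{U\subseteq[m]}(-1)^j\sum_{0\le u<\eta n}(n-u-j)_{m-b-j}\,[q^u]S_U^\bullet .
\end{equation}
By \eqref{eq:signed} and \eqref{eq:weight}, $M^{\conn}$ is the total signed weight of the wide connected $\pi$-configurations of area $n$. The sum $M^{\all}$ will be used when $n/m$ is bounded.

\begin{proposition}\label{prop:main}
There is an absolute constant $\eta\in(0,1/100]$ for which
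\[
\frac{M^{\conn}}{(n)_m}=1-\frac{\varphi(t)}m+O(m^{-2}).
\]
If $n\le Km$, the same formula holds for $M^{\all}$ with error $O_K(m^{-2})$.
\end{proposition}
\begin{proof}
Below, $C$ denotes absolute constants that do not depend on $\eta$ or $K$. In the case of $M^{\all}$, the constants implied by $O(\cdot)$ may depend on $K$. The set $U=\emptyset$ contributes $1$ to $M^\bullet/(n)_m$, so assume that $b\ge1$.

Grouping configurations by the edge sets of their clusters writes $S_U^\bullet$ as a sum of products $\prod_{V\in\calV}\calC_{\rho|V}$. So $S_U^\bullet$ is divisible by $q^b$, and only $b\le u<\eta n$ matters. For such $u$,
\begin{equation}\label{eq:ratio}
0\le\frac{(n-u-j)_{m-b-j}}{(n)_m}=\frac{(n-m)_{u-b}}{(n)_{u-b}}\cdot\frac1{(n-u+b)_{b+j}}\le C^b\,n^{-b-j}e^{-tu}.
\end{equation}
Here we bounded the first factor by $(1-t)^{u-b}$, and used $(N)_r\ge(N/e)^r$ and $j\le b$ for the second.

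\emph{The terms with $b\ge2$.} Put $\theta=\min(b/m,\eta)$. Apply Proposition \ref{prop:cumulative} with both the area and the widths bounded by $X'=\min(X,\eta n)$, and with $Z=2X'$. For all $X\ge0$ it gives
\[
\sum_{u\le X,\ u<\eta n}\bigl|[q^u]S_U^\bullet\bigr|\le j!\,C^b\min(X,\eta n)^b\sum_k\frac{(2X)^k}{(k!)^2},
\]
since the left side vanishes unless $X'\ge b$. In the connected case $k$ is restricted to $k\le j$. We have $X^b\le(b/t)^be^{tX/2}$, and so $\min(X,\eta n)^b\le(\theta n)^be^{tX/2}$. Integrating against $te^{-tX}\,dX$ yields
\[
\sum_{u<\eta n}e^{-tu}\bigl|[q^u]S_U^\bullet\bigr|\le j!\,(C\theta n)^b\sum_k\frac{(4/t)^k}{k!}.
\]
The last sum is at most $e^4t^{-j}$ in the connected case, and at most $e^{4K}\le e^{4K}t^{-j}$ in the other. By \eqref{eq:ratio}, the set $U$ contributes $O(j!\,m^{-j}(C\theta)^b)$ to $M^\bullet/(n)_m$.

Suppose that $U$ contains exactly $\gamma$ whole cycles of $\pi$, so that $2\gamma\le b$. The rest of $U$ consists of $j$ arcs of cycles of $\pi$, which end at the exits. Choosing the exits, the lengths of the arcs and the whole cycles shows that the number of sets with given $b,j,\gamma$ is at most
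\[
\frac{m^j}{j!}\,2^b\,\frac{m^\gamma}{\gamma!}\le\frac{m^j}{j!}\,(2e)^b\,\theta^{-\gamma}.
\]
Together they contribute $O(C^b\theta^{b-\gamma})$. If $b=2$ and $\gamma=1$, then $U$ is a transposition of $\pi$, and $S_U^\bullet=0$ by Lemma \ref{lem:frob}. In all other cases $b-\gamma\ge\max(2,b/2)$. Summing over $j$, $\gamma$ and $b\ge2$ gives
\[
O\Bigl(\sum_{b\ge2}C^b\,(b/m)^2\,\eta^{\max(0,\,b/2-2)}\Bigr).
\]
We now fix $\eta$ so that $C\sqrt\eta\le1/2$. The sum is then $O(m^{-2})$.

\emph{The terms with $b=1$.} There are $m$ such sets. Each has $j=1$ and $S_U^\bullet=\sum_u\sigma_1(u)q^u$. By \eqref{eq:ratio} they contribute
\[
-m\sum_{1\le u<\eta n}\frac{\sigma_1(u)}{(n-u+1)(n-u)}\prod_{i=0}^{u-2}\max\Bigl(0,\frac{n-m-i}{n-i}\Bigr).
\]
The $i$-th factor of the product lies between $1-t-2it/n$ and $1-t$. So the summand equals
\[
\frac{\sigma_1(u)}{n^2}\Bigl((1-t)^{u-1}+O\bigl((u+tu^2)e^{-tu}/n\bigr)\Bigr).
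\]
For $i=1,2$ we have $\sum_u\sigma_1(u)u^ie^{-tu}=O(t^{-i-2})$. The errors therefore total $O(mn^{-3}t^{-3})=O(m^{-2})$. Extending the main sum to all $u$ costs the same amount, because $1\le u/(\eta n)$ in the tail. The main sum is then $-mn^{-2}\sum_u\sigma_1(u)(1-t)^{u-1}=-\varphi(t)/m$.
\end{proof}

The constant $\eta$ is fixed from now on.

\subsection{Many fixed points}
The map $(\omega,\beta)\mapsto(\beta,\beta^{-1}\omega\beta)$ permutes the factorizations of $\pi$. Up to isomorphism, it exchanges the colors of the graph. It preserves the sign because $\pi$ is even. By Proposition \ref{prop:expansion},
\begin{equation}\label{eq:sym}
\calC_\pi=\Bigl(2\sum_{c(\omega)>c(\beta)}+\sum_{c(\omega)=c(\beta)}\Bigr)\sgn(\omega)\,\calK_{G(\omega,\beta)} .
\end{equation}

\begin{proposition}\label{prop:sparse}
There are absolute constants $K$, $m_0$ and $\kappa>0$ such that, if $m\ge m_0$ and $n\ge Km$, then
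\[
[q^n]\,\calC_\pi=2M^{\conn}+O\bigl(e^{-\kappa m}(n)_m\bigr).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:sym}, $|[q^n]\calC_\pi-2M^{\conn}|\le2(E_1+E_2+E_3)$, where the $E_i$ are the total weights of the following connected $\pi$-configurations of area $n$:
\begin{enumerate}
\item those with all widths at most $\eta n$ and $c(\omega)\ge c(\beta)$;
\item those with maximal width in $(\eta n,(1-\eta)n]$;
\item the wide ones with $c(\omega)\le c(\beta)$.
\end{enumerate}
We claim that for $K$ and $m$ large enough,
\begin{equation}\label{eq:Ei}
E_i\le n^m(1-\eta/4)^{m/2}\exp\bigl(O(m^{2/3}+m/K)\bigr),\qquad i=1,2,3,
\end{equation}
with an implied constant that does not depend on $K$. Since $(n)_m\ge n^me^{-2m/K}$, this proves the proposition once $K$ is large. For $E_1$ the claim follows from Proposition \ref{prop:narrow}, as $2^{1/2}\eta^{1/8}<0.8$.

For the other two, fix $x\in[\eta,1]$, an integer $1\le h\le1/x$, and $\xi\in\{1,1/2\}$. Consider the connected $\pi$-configurations of area $n$ with a marked block of maximal width, whose height is $h$ and whose width $w$ lies in $[xn,(x+1/m)n]$. Let $W(x,h,\xi)$ be the sum of their weights, each multiplied by $\xi^{c^\circ(\omega)}$. Define $y,z>0$ by
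\[
y^2=h\xi^2x^2+\eta/8,\qquad z^2=(1-hx)^2+x(1-hx)+\eta/8.
\]
The remainder has area at most $X=(1-hx)n$, widths at most $(x+1/m)n$, and at most $j$ clusters. Its area determines $w$. Since $h\le1/\eta$, for $K$ and $m$ large we have
\[
\sqrt h\,(\xi w+hm)\le yn,\qquad X^2+(x+1/m)nX\le(zn)^2 .
\]
Combine \eqref{eq:weight}, \eqref{eq:unsigned} with $\xi w$ in place of $w$, and Proposition \ref{prop:cumulative} with $Z=zn$. This gives
\[
W(x,h,\xi)\le\exp\Bigl(4m^{2/3}+\frac{m^2}{zn}\Bigr)\sum_Uj!\,h^j(yn)^{m-b-j}(zn)^b\sum_{k=0}^j\frac{(2n)^k}{(k!)^2}.
\]

To specify a set $U$ with $j$ exits, first choose the exits and the $j$ points of $U^c$ that $\pi$ maps into $U$. This determines $U$ on every cycle of $\pi$ containing a chosen point. Any other cycle lies inside $U$ or inside $U^c$. A cycle has length $i\ge2$, and so $y^i+z^i\le(y^2+z^2)^{i/2}$. Hence
\[
\sum_{U\text{ with }j\text{ exits}}y^{m-b}z^b\le\Bigl(\frac{m^j}{j!}\Bigr)^2(y^2+z^2)^{m/2}.
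\]
Now apply \eqref{eq:E} with $Y=hm^2/y$ and $N=n$. Since $y,z\ge\sqrt{\eta/8}$, we obtain
\[
W(x,h,\xi)\le n^m(y^2+z^2)^{m/2}\exp\bigl(O(m^{2/3}+m/K)\bigr).
\]

The quantity $E_2$ is at most a sum of $O(m)$ terms $W(x,h,1)$ with $\eta\le x\le1-\eta$. For these,
\[
y^2+z^2=x+(1-hx)^2+\eta/4\le1-x(1-x)+\eta/4\le1-\eta/4.
\]
In $E_3$ we have $c^\circ(\omega)\le c(\omega)\le3m/4$ by \eqref{eq:cycles}. So $E_3$ is at most $2^{3m/4}$ times a sum of $O(m)$ terms $W(x,1,1/2)$ with $x\ge1-\eta$. For these, $y^2+z^2=x^2/4+(1-x)+\eta/4\le0.27$, and $2^{3/2}\cdot0.27<0.8$. This proves \eqref{eq:Ei}.
\end{proof}

\subsection{Few fixed points}
When $n/m$ is bounded, $(n)_m$ is exponentially smaller than $n^m$, and the preceding bounds are too weak. In this range we can work with characters directly.

\begin{proposition}\label{prop:dense}
Fix $K\ge1$. If $m\le n\le Km$, then $[q^n]\calB_\pi$ and $[q^n]\calC_\pi$ both equal
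\[
2M^{\all}+O_K\bigl(m^{-2}(n)_m\bigr).
\]
\end{proposition}
\begin{proof}
We may assume that $m$ is large. Let $\lambda=(w,\nu)$ have first row $w$. Sort the assignments counted by $N_{G(\omega,\beta)}(\lambda)$ according to the set $U$ of edges which are not sent to the first row. This gives
\[
N_{G(\omega,\beta)}(\lambda)=\sum_{U:\,\beta(U)=U}w^{c^\circ(\omega)}N_{G(\omega_U,\beta_U)}(\nu).
\]
By Theorem \ref{thm:FS} and \eqref{eq:signed},
\[
\Ch_\pi(w,\nu)=\sum_U(-1)^j(w-j)_{m-b-j}\sum_{\rho\text{ completion}}\Ch_\rho(\nu).
\]
Consider the coefficient of $q^n$ in $\calB_\pi=P^{-1}\sum_\lambda\Ch_\pi(\lambda)q^{|\lambda|}$. If $w>(1-\eta)n$, only $|\nu|<\eta n$ can contribute to it, so the condition $\nu_1\le w$ is automatic. The partitions with $\lambda_1>(1-\eta)n$ therefore contribute exactly $M^{\all}$. Their transposes contribute the same amount, since $\pi$ is even. No partition of size at most $n$ is of both kinds.

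Every other $\lambda$ with $|\lambda|\le n$ satisfies $|\Ch_\pi(\lambda)|\le e^{-\kappa'm}(n)_m$ for an absolute $\kappa'>0$. Indeed, if $|\lambda|\ge(1-\eta/2)n$, then $\max(\lambda_1,\lambda_1')/|\lambda|\le1-\eta/2$ and Theorem \ref{thm:Roi} applies. Otherwise $|\Ch_\pi(\lambda)|\le(|\lambda|)_m\le(1-\eta/2)^m(n)_m$. There are $e^{O_K(\sqrt m)}$ such partitions, and the coefficients of $P^{-1}$ are bounded by $1$. This proves the claim for $\calB_\pi$. By Proposition \ref{prop:main} it follows that, for every $K$,
\begin{equation}\label{eq:Bdense}
[q^n]\,\calB_\pi=\bigl(2+O_K(1/m)\bigr)(n)_m\qquad(m\le n\le Km).
\end{equation}

It remains to compare $\calB_\pi$ with $\calC_\pi$. By \eqref{eq:BC} and Lemma \ref{lem:frob}, we have coefficientwise
\[
0\le\calB_\pi-\calC_\pi\le\sum_V\calB_{\pi|V}\,\calB_{\pi|V^c},
\]
where $V$ runs over the $\pi$-invariant sets of size $3\le b\le m/2$ on which $\pi$ is even. Bound the first factor by Lemma \ref{lem:frob}, and the second by \eqref{eq:Bdense} with $2K$ in place of $K$. The coefficient of $q^n$ in the term of $V$, divided by $(n)_m$, is then at most a constant depending on $K$ times
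\[
\sum_{u=b}^{n-m+b}p(u)\frac{(u)_b(n-u)_{m-b}}{(n)_m}=\binom mb^{-1}\sum_{u=b}^{n-m+b}p(u)H(u),\qquad H(u)=\frac{\binom ub\binom{n-u}{m-b}}{\binom nm}.
\]
The number $H(u)$ is a hypergeometric probability, so $H(u)\le1$. Also
\[
H(u)=\binom ub\frac{(n-m)_{u-b}}{(n)_{u-b}}\frac{(m)_b}{(n-u+b)_b}\le\binom ub(1-t)^{u-b}.
\]
As $t\ge1/K$, this is at most $e^{-u/(2K)}$ once $u/b$ exceeds a constant depending on $K$. Hence $\sum_up(u)H(u)\le e^{O_K(\sqrt b)}$.

There are at most $m/3$ sets $V$ of size $3$, and they contribute $O_K(m^{-2})$. A set of size $b\ge4$ is a union of $\gamma\le b/2$ cycles of $\pi$, and $\binom{\lfloor m/2\rfloor}\gamma^2\le\binom m{2\gamma}\le\binom mb$. So there are at most $b\binom mb^{1/2}$ such sets. Since $\binom mb^{-1/2}\le(b/m)^{b/2}\le(b/m)^22^{2-b/2}$, their contributions also sum to $O_K(m^{-2})$.
\end{proof}

\begin{proof}[Proof of the Commutator Theorem]
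By Lemma \ref{lem:frob}, $T_n(\pi)/n!=[q^n]\calC_\pi/(n)_m$, where $\pi$ is restricted to its support. Take $K$ and $m_0$ from Proposition \ref{prop:sparse}. For $m\ge m_0$, the theorem follows from Proposition \ref{prop:main}, together with Proposition \ref{prop:sparse} if $n\ge Km$ and Proposition \ref{prop:dense} if $n\le Km$. For $m<m_0$ it only asserts that $[q^n]\calC_\pi=O(n^m)$. This follows from \eqref{eq:sym} and Proposition \ref{prop:narrow} with $x=1$.
\end{proof}

\section{Proof of Topology results}\label{sec:topology}

\subsection{Strata Theorem}
By Section \ref{sec:model}, $S(\sigma,\tau)\in\calH(\alpha)$ exactly when the pair is transitive and the nontrivial cycles of its commutator have lengths $\alpha_1+1,\dots,\alpha_s+1$. The permutations of this cycle type are even and move $m=2g-2+s$ points. Their number is $(n)_m/(\prod_i(\alpha_i+1)\prod_kr_k!)$. Multiplying this by $T_n(\pi)/n!$ gives $\mathcal N_n(\alpha)$. Since $2g-1\le m\le4g-4$, the Strata Theorem follows from the Commutator Theorem. \qed

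\medskip
With labeled zeros and the normalization of \cite{Agg,CMSZ}, the volume of a stratum is given by counting its integer points \cite{EO,Zor}:
\[
\vol\calH_1(\alpha)=\lim_{N\to\infty}\frac{2(m+1)\prod_kr_k!}{N^{m+1}}\sum_{n\le N}\mathcal N_n(\alpha).
\]
As $\varphi(m/n)\to\zeta(2)$ when $n\to\infty$, we obtain \eqref{eq:vol}.

\subsection{Genus Theorem}
The surface is connected of genus $g$ exactly when the pair is transitive and its commutator $\pi$ has $\ell=n-2g+2$ cycles. All $\stir n\ell$ such permutations are even, and each moves $m$ points for some $2g-1\le m\le4g-4$. Summing the Commutator Theorem over them shows that $\varepsilon_{n,g}$ is the average of $\varphi(m/n)/m$, up to $O(g^{-2})$. The stated bounds follow from $1\le\varphi\le\zeta(2)$.

Now let $\ell\le n/2$. Then $\pi$ has $f=n-m\le\ell$ fixed points, and $n\le2m$. By Frobenius's formula, the number of all pairs with commutator $\pi$, divided by $n!$, is $[q^n](P\calB_\pi)/(n)_m$. By \eqref{eq:Bdense} this equals
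\[
\sum_{i=0}^fp(i)\bigl(2+O(1/n)\bigr)\frac{(n-i)_m}{(n)_m}=2+O(1/n)+O\Bigl(\sum_{i\ge1}p(i)(f/n)^i\Bigr)=2+O(\ell/n),
\]
where we used $(n-i)_m/(n)_m=(f)_i/(n)_i\le(f/n)^i$ and $f/n\le1/2$. Summing over $\pi$ gives the formula for $\Pr[G_n=g]$. \qed

\subsection{The stratum of a surface of given genus}
\begin{corollary}\label{cor:principal}
Let $2\le g\le(n+1)/2$, and condition $S(\sigma,\tau)$ on being connected of genus $g$. Then the law of $[\sigma,\tau]$ is within $O(1/g)$, in total variation, of the uniform law on permutations with $n-2g+2$ cycles. If $g\to\infty$ and $g^2/n\to x\in[0,\infty]$, the conditional probability of the principal stratum tends to $e^{-16x/3}$.
\end{corollary}
\begin{proof}
The first claim holds because $T_n(\pi)=2\,n!\,(1+O(1/g))$ for each of these permutations. For the second, put $r=2g-2$. We must find the proportion of products of $r$ disjoint transpositions among the permutations with $n-r$ cycles. There are $(n)_{2r}/(2^rr!)$ such products.

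Suppose that $x<\infty$. Then $(n)_{2r}\sim n^{2r}e^{-8x}$. The number $\stir n{n-r}$ is the $r$-th elementary symmetric function of $1,\dots,n-1$. It therefore equals $\binom n2^r/r!$ times the probability that $r$ independent samples from the law $p_i=i/\binom n2$ on $\{1,\dots,n-1\}$ are distinct. Here $\max p_i=O(1/n)$ and $\binom r2\sum p_i^2\to8x/3$. By the Poisson approximation for the birthday problem, this probability tends to $e^{-8x/3}$. Since $\binom n2^r\sim(n^2/2)^r$, the proportion tends to $e^{-8x+8x/3}$.

Suppose that $x=\infty$. If $n<2r$, there are no such products. Otherwise, the products of one $3$-cycle and $r-2$ transpositions, all disjoint, outnumber them by the factor $4r(r-1)/(3(n-2r+1))$, which tends to infinity.
\end{proof}

\end{document}
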